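\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title{Self-Polar Semifield Planes and\\Transpose-Closed MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, additive maximum rank distance codes of $2\times 2$ matrices that are closed under transposition are constructed in every characteristic. Each of them is shown to yield a semifield plane with a polarity. It is deduced that, if $N=p^n$ and $2^\nu$ divides $n$, with $\nu\geq 3$, then there are more than $(2/n)N^{3(\nu-6)/4}$ pairwise non-isomorphic projective planes of order $N$ that admit a polarity. In particular, no polynomial in $N$ bounds the number of self-polar planes of odd order $N$. In even characteristic, the exponent grows faster than the one given by Kantor's commutative semifields. The same bound is obtained for graphs of diameter two without $4$-cycles. Finally, it is shown that none of these semifields is isotopic to a commutative one. Thus the corresponding counting problem for commutative semifields of odd order is left open.
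\end{abstract}

\section{Introduction}\label{sec intro}

\IEEEPARstart{P}{olarities} of finite projective planes are a source of ovals and unitals \cite{hughes-piper} and of dense graphs without $4$-cycles \cite{ers}. Moreover, a finite graph of diameter two without $4$-cycles has a vertex adjacent to all others, is a Moore graph, or arises from a polarity \cite{bef}. We call a plane \emph{self-polar} if it admits a polarity, and we ask how many such planes there are of a given order $N$.

Translation planes are abundant, but a finite self-dual translation plane must be a semifield plane \cite{hughes-piper}. The standard examples come from commutative semifields, whose planes have \emph{orthogonal} polarities, that is, polarities with $N+1$ absolute points \cite{ganley}. For even $N$, Kantor proved that no polynomial in $N$ bounds the number of commutative semifield planes \cite{kantor}. For odd $N$, the best lower bound is $N^{1/4+o(1)}$ \cite{gologlu}. Even without any symmetry requirement, superpolynomially many semifield planes of odd order were found only recently, by K\"olsch, Santonastaso and Zhou \cite{ksz}. They ask whether a polynomial bound holds for commutative semifields of odd order \cite[Problem 5.1]{ksz}.

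In this work, we settle the analogous question for planes with an arbitrary polarity: In no characteristic is their number bounded by a polynomial in $N$. This falls short of \cite[Problem 5.1]{ksz} itself. For odd $N$ our polarities have $N^{5/4}+1$ absolute points, and our semifields have no commutative isotope.

\subsection{Similar Planes in the Literature}

Kantor's commutative semifields \cite{kantor} are derived from the symplectic semifields of Kantor and Williams \cite{kw}. They have order $N=2^n$, and they depend on one field element for each step in a chain of extensions of odd degree. Such a chain has at most $\log_3 n$ steps. Hence the exponent of $N$ in their number is at most $(1+o(1))\log_3 n$, where $\log_3 n\approx 0.631\log_2 n$. When $n$ is a power of two, our exponent is $0.75\log_2 n-O(1)$. The two families live in different orders, so this compares rates of growth only.

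The work closest to ours is \cite{ksz}. It gives more than $N^{\nu-5}$ semifield planes of odd order $N=p^n$, where $2^\nu$ is the largest power of two dividing $n$ and $\nu\geq 6$. It does not consider dualities. We take from it the method of adding one rank-one term for each level of a quadratic tower and of testing by successive traces. Our Lemmas \ref{lemma decomposition} and \ref{lemma recover} and Theorem \ref{th admissible} adapt \cite[Lemmas 4.3 and 4.4, Th. 3.3]{ksz} to a three-dimensional space, to maps with a non-trivial kernel, and to all characteristics.

The shape of our matrices extends the lifting of Hiramine, Matsumoto and Oyama \cite{hmo}. Our contribution is to use this lifting as a source of polarities, and to couple its diagonal and off-diagonal entries in a way that respects transposition. The coupling raises the leading constant from $1/2$ to $3/4$, which is what is needed to pass $0.631$. Polarities with $N^{5/4}+1$ absolute points are not new in themselves, see \cite{ganley}.

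\subsection{Main Results}

We define transpose-closed MRD codes in Definition \ref{def closed}, and we attach a polarity to each of them in Proposition \ref{prop polarity}. In Theorem \ref{th lifting}, we obtain such a code from any \emph{admissible} map (Definition \ref{def admissible}). In Theorem \ref{th admissible}, we give a large family of admissible maps.

Our main result is Theorem \ref{th count}, the lower bound on the number of self-polar planes. Corollary \ref{cor graphs} transfers it to graphs. In Theorem \ref{th not commutative}, we show that none of our planes is a commutative semifield plane.

\subsection{Organization}

Section \ref{sec prelim} fixes the notation and relates rank-metric codes to planes. Section \ref{sec closed} treats transpose-closed codes and their construction from admissible maps. Section \ref{sec tower} builds admissible maps. Section \ref{sec count} counts the resulting planes and compares them with the commutative case. Section \ref{sec conclusion} lists open problems.

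\section{Preliminaries and General Setting}\label{sec prelim}

\subsection{The Tower of Finite Fields}

Let $q$ be a power of a prime $p$, possibly $p=2$, and let $r\geq 1$. We use the fields
$$ \mathbb{F}_q=K_0\subset K_1\subset\cdots\subset K_r=K\subset K_{r+1}=E,
\qquad |K_i|=q^{2^i}. $$
Our planes will have order
$$ N=|E|^2=|K|^4=q^{2^{r+2}}. $$

For $0\leq i\leq r$, let $T_i:K\longrightarrow K_i$ be the trace, so $T_r$ is the identity. For $1\leq i\leq r+1$, let $\sigma_i$ be the non-trivial automorphism of $K_i$ over $K_{i-1}$, and fix a non-zero $\lambda_i\in K_i$ with $\sigma_i(\lambda_i)=-\lambda_i$. For the top extension, we write $\mu=\lambda_{r+1}$ and
$$ \bar a=\sigma_{r+1}(a),\qquad \tr(a)=a+\bar a,\qquad \tau(a)=\tr(\mu a), $$
for $a\in E$. Both $\tr$ and $\tau$ are $K$-linear maps from $E$ onto $K$. Since $\bar\mu=-\mu$, we have
\begin{equation}\label{eq kernels}
\ker(\tau)=K\qquad\textrm{and}\qquad\ker(\tr)=\mu^{-1}K.
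\end{equation}
Finally, we endow the three-dimensional $K$-vector space $V=E\times K$ with the non-degenerate $K$-bilinear form
$$ \langle (a,u),(d,s)\rangle=\tau(ad)+us. $$

\subsection{Presemifields and Their Planes}

We allow a product to take its values in a second group. Identifying the two groups gives the usual notion of presemifield.

\begin{definition}[\textbf{Presemifields}]
A \emph{presemifield} of order $N$ is a biadditive map $\star:X\times X\longrightarrow C$, where $X$ and $C$ are $\mathbb{F}_p$-vector spaces with $N$ elements, such that $x\star y=0$ only if $x=0$ or $y=0$. An \emph{isotopism} from $\star$ to $\star':X'\times X'\longrightarrow C'$ is a triple of additive bijections $F,G:X\longrightarrow X'$ and $H:C\longrightarrow C'$ such that
$$ H(x\star y)=F(x)\star' G(y),\qquad\textrm{for all }x,y\in X. $$
\end{definition}

The \emph{plane} of $\star$ has points $(x,\xi)$, $(y)$, $(\infty)$ and lines $[y,\eta]$, $[x]$, $[\infty]$, where $x,y\in X$ and $\xi,\eta\in C$. As sets of points, the lines are
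\begin{equation}\label{eq lines}
\begin{split}
[y,\eta]&=\{(x,\xi)\mid \xi+\eta=x\star y\}\cup\{(y)\},\\
[x]&=\{(x,\xi)\mid \xi\in C\}\cup\{(\infty)\},\\
[\infty]&=\{(y)\mid y\in X\}\cup\{(\infty)\}.
\end{split}
\end{equation}
This is a projective plane of order $N$ \cite{hughes-piper}. We will use the following theorem of Albert.

\begin{proposition}[\textbf{\cite{albert}}]\label{prop albert}
The planes of two finite presemifields are isomorphic if, and only if, the presemifields are isotopic.
\end{proposition}

A \emph{polarity} of a plane is a bijection $P\mapsto P^\perp$ from points to lines such that $P\in Q^\perp$ exactly when $Q\in P^\perp$. A point $P$ is \emph{absolute} if $P\in P^\perp$.

\subsection{From MRD Codes to Presemifields}

Suppose that all non-zero matrices in an additive subgroup of $E^{2\times 2}$ are invertible. Then each of its matrices is determined by its first row, so the subgroup has at most $|E|^2$ elements. This is a case of Delsarte's bound \cite{delsarte}.

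\begin{definition}[\textbf{MRD Codes}]
By a \emph{maximum rank distance code}, or \emph{MRD code}, we mean an additive subgroup $U\subseteq E^{2\times 2}$ of size $|E|^2$ whose non-zero matrices are invertible. We denote by $\mathcal{S}(U)$ the product
$$ E^2\times E^2\longrightarrow E^{2\times 2}/U,\qquad x\star y=xy^\tp+U, $$
where vectors in $E^2$ are columns.
\end{definition}

If $x$ and $y$ are non-zero, then $xy^\tp$ has rank one, so it is not in $U$. Since $|E^{2\times 2}/U|=N$, the product $\mathcal{S}(U)$ is a presemifield of order $N$.

The next lemma is a version of a standard fact, compare \cite[Prop. 4.1, Cor. 4.2]{ksz}. We prove it because we use $U$ as a kernel and not as a spread set. A superscript $\rho$ means that the field automorphism $\rho$ is applied to all entries.

\begin{lemma}\label{lemma isotopy}
Let $U$ and $U'$ be MRD codes, and let $(F,G,H)$ be an isotopism from $\mathcal{S}(U)$ to $\mathcal{S}(U')$. There are $\rho\in{\rm Aut}(E)$ and $A,B\in{\rm GL}_2(E)$ such that
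$$ F(x)=Ax^\rho,\qquad G(y)=By^\rho,\qquad U'=AU^\rho B^\tp. $$
Consequently, if $N=p^n$ and $U$ is fixed, then $\mathcal{S}(U')$ is isotopic to $\mathcal{S}(U)$ for fewer than $(n/2)N^{7/2}$ MRD codes $U'$.
\end{lemma}
\begin{proof}
Let $\star$ and $\star'$ be the two products. Let $\mathcal{N}$ be the set of additive endomorphisms $g$ of $E^2$ for which there is an additive endomorphism $h$ with
$$ g(x)\star' y=x\star' h(y),\qquad\textrm{for all }x,y\in E^2. $$
Since $\star'$ has no zero divisors, $h$ is determined by $g$. We call it the partner of $g$. The set $\mathcal{N}$ is a ring, as $g_1\pm g_2$ and $g_1g_2$ have partners $h_1\pm h_2$ and $h_2h_1$. If $g(x)=0$ for some $x\neq 0$, then $h=0$, and hence $g=0$. Therefore $\mathcal{N}$ is a finite ring without zero divisors, and it is a field by Wedderburn's theorem. It contains the scalars $\alpha\in E$, and each scalar is its own partner.

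For $\alpha\in E$, we have
$$ F(\alpha x)\star' G(y)=H((\alpha x)\star y)=H(x\star(\alpha y))=F(x)\star' G(\alpha y). $$
Thus $F\alpha F^{-1}$ lies in $\mathcal{N}$, with partner $G\alpha G^{-1}$. The field $\mathcal{N}$ has only one subfield of size $|E|$, so $F\alpha F^{-1}=\rho(\alpha)$ for some $\rho\in{\rm Aut}(E)$. Uniqueness of partners gives $G\alpha G^{-1}=\rho(\alpha)$. Hence $F$ and $G$ have the stated form.

The identity $H(M+U)=AM^\rho B^\tp+U'$ now holds for all $M=xy^\tp$, and by additivity for all $M\in E^{2\times 2}$. Since $H$ is injective, $U'=AU^\rho B^\tp$.

Finally, put $Q=|E|=p^{n/2}$. The pairs $(A,B)$ and $(\alpha A,\alpha^{-1}B)$ give the same code. Thus the number of possible codes $U'$ is at most
$$ \frac n2\cdot\frac{|{\rm GL}_2(E)|^2}{Q-1}=\frac n2\,(Q^2-1)^2Q^2(Q-1)<\frac n2\,Q^7. $$
\end{proof}

\section{Transpose-Closed MRD Codes}\label{sec closed}

\subsection{The Definition and the Polarity}

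\begin{definition}[\textbf{Transpose-Closed Codes}]\label{def closed}
An MRD code $U$ is \emph{transpose-closed} if $M^\tp\in U$ for all $M\in U$.
\end{definition}

The codewords are not required to be symmetric. For such a code, $\iota(M+U)=M^\tp+U$ defines an additive map on $E^{2\times 2}/U$, and
\begin{equation}\label{eq iota}
\iota^2={\rm Id},\qquad \iota(x\star y)=y\star x.
\end{equation}

\begin{proposition}\label{prop polarity}
If $U$ is a transpose-closed MRD code, then
$$ (x,\xi)^\perp=[x,\iota(\xi)],\qquad (x)^\perp=[x],\qquad (\infty)^\perp=[\infty] $$
defines a polarity of the plane of $\mathcal{S}(U)$.
\end{proposition}
\begin{proof}
The map is a bijection from points to lines. We check from (\ref{eq lines}) that the relation $P\in Q^\perp$ is symmetric.

We have $(x,\xi)\in(y,\eta)^\perp$ exactly when $\xi+\iota(\eta)=x\star y$. By (\ref{eq iota}), this is equivalent to $\eta+\iota(\xi)=y\star x$, that is, to $(y,\eta)\in(x,\xi)^\perp$. Next, $(x,\xi)\in(y)^\perp$ and $(y)\in(x,\xi)^\perp$ both mean $x=y$. The relation $(x)\in(y)^\perp$ never holds. Lastly, $P\in(\infty)^\perp$ and $(\infty)\in P^\perp$ both mean that $P$ is not of the form $(x,\xi)$.
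\end{proof}

\subsection{Codes from Admissible Maps}

\begin{definition}[\textbf{Admissible Maps}]\label{def admissible}
An additive map $f:V\longrightarrow V$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item If $v\in V$ and $\langle v,f(v)\rangle=0$, then $f(v)=0$.
\item If $a\in E$ and $f(a,0)=0$, then $a=0$.
\end{enumerate}
For $a,b\in E$, we define
\begin{equation}\label{eq matrices}
M_f(a,b)=\begin{pmatrix} a & b\\ \bar b-\mu^{-1}s & d\end{pmatrix},
\qquad\textrm{where }(d,s)=f(a,\tr(b)),
\end{equation}
and we put $U_f=\{M_f(a,b)\mid a,b\in E\}$.
\end{definition}

In (\ref{eq matrices}), the map $f$ sees $b$ only through its trace, and it changes the opposite entry only by an element of trace zero. This is what preserves the symmetry.

\begin{theorem}\label{th lifting}
If $f$ is admissible, then $U_f$ is a transpose-closed MRD code. Distinct admissible maps give distinct codes.
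\end{theorem}
\begin{proof}
The map $(a,b)\mapsto M_f(a,b)$ is additive and injective, so $U_f$ is a subgroup of size $|E|^2$. Fix $a,b\in E$, and write $v=(a,\tr(b))$ and $(d,s)=f(v)$. Then
\begin{equation}\label{eq det}
\det M_f(a,b)=ad-b\bar b+\mu^{-1}sb.
\end{equation}
Since $b\bar b$ and $s$ lie in $K$, we obtain from (\ref{eq kernels}) that
\begin{equation}\label{eq tau det}
\tau(\det M_f(a,b))=\tau(ad)+s\tr(b)=\langle v,f(v)\rangle.
\end{equation}
Suppose that the determinant is zero. By (\ref{eq tau det}) and item 1 of Definition \ref{def admissible}, we have $d=s=0$. Then (\ref{eq det}) gives $b\bar b=0$, so $b=0$. Now $f(a,0)=0$, and item 2 gives $a=0$. Hence $U_f$ is an MRD code.

Next, for arbitrary $a$ and $b$, let $c=\bar b-\mu^{-1}s$. By (\ref{eq kernels}), we have $\tr(c)=\tr(b)$, so $f(a,\tr(c))=(d,s)$. Moreover, $\bar c=b+\mu^{-1}s$, because $\bar\mu=-\mu$. Therefore
$$ M_f(a,c)=\begin{pmatrix} a & c\\ b & d\end{pmatrix}=M_f(a,b)^\tp, $$
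and $U_f$ is transpose-closed.

Finally, $M_f(a,b)$ is the only codeword with first row $(a,b)$, and its second row gives $f(a,\tr(b))$. As $\tr$ is onto $K$, the code determines $f$.
\end{proof}

We close with the uncoupled case $f(a,u)=(g(a),0)$, where $g:E\longrightarrow E$ is additive. Here admissibility says that $ag(a)\notin K$ for $a\neq 0$, and the second row in (\ref{eq matrices}) is $(\bar b,g(a))$. Up to a change of coordinates, this is the additive case of the lifting in \cite{hmo}.

\section{Admissible Maps from the Tower}\label{sec tower}

\subsection{The Parameters}

For $0\leq i\leq r$, fix $\omega_i\in K_{i+1}\setminus K_i$, so that $K_{i+1}=K_i\oplus K_i\omega_i$. The bottom level is used twice, so we also set $\omega_{-1}=1$, $K_{-1}=K_0$ and $T_{-1}=T_0$. Then
\begin{equation}\label{eq standard decomposition}
E=\bigoplus_{i=-1}^r K_i\omega_i.
\end{equation}
For $0\leq i\leq r$, define
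$$ E_i=\bigoplus_{j=i+1}^r K_j\omega_j\subseteq E\qquad\textrm{and}\qquad Z_i=E_i\times K\subseteq V, $$
and put $E_{-1}=E_0$ and $Z_{-1}=Z_0$. Both $E_i$ and $Z_i$ are vector spaces over $K_i$.

\begin{definition}[\textbf{Parameter Tuples}]
A \emph{parameter tuple} is a tuple $\mathbf{z}=(z_{-1},z_0,\ldots,z_r)$ such that
$$ z_i\in(\omega_i,0)+Z_i,\qquad\textrm{for }-1\leq i\leq r. $$
\end{definition}

Observe that
\begin{equation}\label{eq triangular}
K_jz_j\subseteq Z_i,\qquad\textrm{for }0\leq i<j\leq r.
\end{equation}

\begin{lemma}\label{lemma decomposition}
There are exactly $N^{(3r+2)/4}$ parameter tuples. If $\mathbf{z}$ is one of them and $e_i\in E$ is the first coordinate of $z_i$, then $E=\bigoplus_{i=-1}^r K_ie_i$.
\end{lemma}
\begin{proof}
For $0\leq i\leq r$, the dimension of $Z_i$ over $\mathbb{F}_q$ is $3\cdot 2^r-2^{i+1}$. Counting $Z_0$ twice, these dimensions add up to
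$$ 3(r+2)2^r-2-\sum_{i=0}^r 2^{i+1}=3(r+2)2^r-2^{r+2}=(3r+2)2^r. $$
The first claim follows, since $q^{2^r}=N^{1/4}$.

Suppose that $\sum_i\gamma_ie_i=0$, with $\gamma_i\in K_i$. Reducing modulo $E_0$ gives $\gamma_{-1}\omega_{-1}+\gamma_0\omega_0\in E_0$. Hence $\gamma_{-1}=\gamma_0=0$, by (\ref{eq standard decomposition}). If $i\geq 1$ and $\gamma_j=0$ for all $j<i$, then reducing modulo $E_i$ gives $\gamma_i\omega_i\in E_i$, so $\gamma_i=0$. Thus the sum is direct. By (\ref{eq standard decomposition}), it has $|E|$ elements.
\end{proof}

\subsection{Finding Admissible Maps}

Fix an irreducible polynomial $Y^2+\varepsilon Y+\delta\in\mathbb{F}_q[Y]$. In particular, $\delta\neq 0$.

\begin{definition}\label{def fz}
Let $\mathbf{z}$ be a parameter tuple. For $v\in V$, put $t_i=T_i(\langle v,z_i\rangle)\in K_i$, for $-1\leq i\leq r$. Define
$$ c_{-1}=t_{-1},\qquad c_0=\varepsilon t_{-1}+\delta t_0,\qquad c_i=\lambda_i\sigma_i(t_i),\quad\textrm{for }1\leq i\leq r, $$
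and
$$ f_{\mathbf{z}}(v)=\sum_{i=-1}^r c_iz_i. $$
We write $U_{\mathbf{z}}$ for the code $U_f$ with $f=f_{\mathbf{z}}$.
\end{definition}

All $t_i$ and $c_i$ are $\mathbb{F}_q$-linear functions of $v$, and hence so is $f_{\mathbf{z}}$.

\begin{theorem}\label{th admissible}
For every parameter tuple $\mathbf{z}$, the map $f_{\mathbf{z}}$ is admissible.
\end{theorem}
\begin{proof}
Fix $v\in V$ and let
$$ D=\langle v,f_{\mathbf{z}}(v)\rangle=\sum_{j=-1}^r c_j\langle v,z_j\rangle. $$
Since $c_j\in K_j$, the trace $T_j$ sends the $j$th summand to $c_jt_j$. For $j\geq 1$, this equals $\lambda_j\sigma_j(t_j)t_j$. Here $\sigma_j(t_j)t_j\in K_{j-1}$, and $\lambda_j$ has trace zero over $K_{j-1}$. By transitivity of traces,
\begin{equation}\label{eq vanishing}
T_i(c_j\langle v,z_j\rangle)=0,\qquad\textrm{for }0\leq i<j\leq r.
\end{equation}
In particular,
\begin{equation}\label{eq bottom}
T_0(D)=t_{-1}^2+\varepsilon t_{-1}t_0+\delta t_0^2.
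\end{equation}

Suppose that $D=0$. The binary form in (\ref{eq bottom}) has no non-trivial zero over $\mathbb{F}_q$, so $t_{-1}=t_0=0$. Let $1\leq i\leq r$, and assume that $t_j=0$ for all $j<i$. Then $c_j=0$ for all $j<i$, and (\ref{eq vanishing}) gives
$$ 0=T_i(D)=\lambda_i\sigma_i(t_i)t_i. $$
So $t_i=0$. By induction, all $t_i$ vanish, and thus $f_{\mathbf{z}}(v)=0$. This proves item 1 of Definition \ref{def admissible}.

Now let $v=(a,0)$ and suppose that $f_{\mathbf{z}}(v)=0$. Then $D=0$, so by the previous paragraph $T_i(\tau(ae_i))=t_i=0$ for all $i$. For $\gamma\in K_i$, it follows that
$$ T_i(\tau(a\gamma e_i))=\gamma\,T_i(\tau(ae_i))=0, $$
and hence $T_0(\tau(a\gamma e_i))=0$. By Lemma \ref{lemma decomposition}, the non-zero map $T_0\circ\tau$ vanishes on $aE$. Therefore $a=0$, which proves item 2.
\end{proof}

\subsection{Recovering the Parameters}

\begin{lemma}\label{lemma recover}
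Distinct parameter tuples give distinct maps $f_{\mathbf{z}}$, and hence distinct codes $U_{\mathbf{z}}$.
\end{lemma}
\begin{proof}
The function $t_i:V\longrightarrow K_i$ determines $z_i$. Indeed, if $z\neq 0$, then $v\mapsto\langle v,z\rangle$ is onto $K$, so $v\mapsto T_i(\langle v,z\rangle)$ is not zero.

By (\ref{eq triangular}), we have
$$ f_{\mathbf{z}}(v)\equiv(c_{-1}\omega_{-1}+c_0\omega_0,\,0)\pmod{Z_0}. $$
The space $Z_0$ does not depend on $\mathbf{z}$. So, by (\ref{eq standard decomposition}), the map $f_{\mathbf{z}}$ determines the functions $c_{-1}$ and $c_0$. As $\delta\neq 0$, it determines $t_{-1}$ and $t_0$, and hence $z_{-1}$ and $z_0$.

Let $1\leq i\leq r$, and suppose that $z_j$ is known for all $j<i$. Then so are the functions $c_j$ with $j<i$, and
$$ f_{\mathbf{z}}(v)-\sum_{j<i}c_jz_j\equiv(c_i\omega_i,\,0)\pmod{Z_i}. $$
This determines $c_i$, then $t_i$, and then $z_i$. The claim on the codes follows from Theorem \ref{th lifting}.
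\end{proof}

\section{Self-Polar Planes}\label{sec count}

\subsection{A Lower Bound on the Number of Self-Polar Planes}

We can now prove the main result.

\begin{theorem}\label{th count}
Let $p$ be a prime, let $\nu\geq 3$, and let $n$ be a positive multiple of $2^\nu$. Put $N=p^n$. There are more than
\begin{equation}\label{eq main bound}
\frac 2n\,N^{\frac34(\nu-6)}
\end{equation}
pairwise non-isomorphic semifield planes of order $N$ that admit a polarity. In particular, for every prime $p$, the number of self-polar planes whose order $N$ is a power of $p$ is not bounded by a polynomial in $N$.
\end{theorem}
\begin{proof}
Take $q=p^{n/2^\nu}$ and $r=\nu-2$, so that $N=q^{2^{r+2}}$. By Theorems \ref{th lifting} and \ref{th admissible} and Lemmas \ref{lemma decomposition} and \ref{lemma recover}, the codes $U_{\mathbf{z}}$ are $N^{(3r+2)/4}$ distinct transpose-closed MRD codes. By Proposition \ref{prop polarity}, the plane of each $\mathcal{S}(U_{\mathbf{z}})$ has a polarity. By Proposition \ref{prop albert} and Lemma \ref{lemma isotopy}, each isomorphism class of planes arises from fewer than $(n/2)N^{7/2}$ of these codes. The bound follows from
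$$ \frac{3r+2}{4}-\frac72=\frac34(\nu-6). $$
For the last claim, take $n=2^\nu$ and let $\nu$ grow. Since $n\leq N$, the quantity (\ref{eq main bound}) eventually exceeds any fixed power of $N$.
\end{proof}

\begin{example}
Let $q=3$ and $r=8$, so that $\nu=10$ and $N=3^{1024}$. We obtain $N^{13/2}$ transpose-closed MRD codes and more than $N^3/512$ self-polar planes of order $N$. If we force the second coordinate of every $z_i$ to be zero, we are in the uncoupled case described after Theorem \ref{th lifting}. Then only $N^{r/2}=N^4$ codes remain, and the same argument gives $N^{1/2}/512$ planes. Further values are listed in the Appendix.
\end{example}

\subsection{Graphs of Diameter Two without $4$-Cycles}

The \emph{polarity graph} of a polarity has the points as vertices. Two distinct points $P$ and $Q$ are adjacent if $P\in Q^\perp$.

\begin{corollary}\label{cor graphs}
With notation as in Theorem \ref{th count}, the number of non-isomorphic graphs with $N^2+N+1$ vertices, maximum degree $N+1$, diameter two and no $4$-cycle is larger than (\ref{eq main bound}).
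\end{corollary}
\begin{proof}
Consider the polarity graphs of the planes in Theorem \ref{th count}. A common neighbor of distinct points $P$ and $Q$ must be the point $P^\perp\cap Q^\perp$, so there is no $4$-cycle. If $P$ and $Q$ are not adjacent, then this point differs from both and is a common neighbor. So the diameter is two.

Absolute points have degree $N$. The other points, such as the points $(x)$, have degree $N+1$. Thus the graph determines the lines: $P^\perp$ is the neighborhood of $P$, together with $P$ if its degree is $N$. Isomorphic graphs therefore come from isomorphic planes.
\end{proof}

\subsection{Comparison with Commutative Semifields}

We finish by locating our planes relative to the commutative case. We write
$$ J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. $$

\begin{proposition}\label{prop absolute}
If $q$ is odd and $f$ is admissible, then the polarity attached to $U_f$ in Proposition \ref{prop polarity} has exactly $N^{5/4}+1$ absolute points.
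\end{proposition}
\begin{proof}
The point $(\infty)$ is absolute, and the points $(x)$ are not. A point $(x,\xi)$ is absolute exactly when $\xi+\iota(\xi)=x\star x$. Write $E^{2\times 2}/U_f=C^+\oplus C^-$, where $\iota$ acts as $\pm 1$ on $C^\pm$. Since $x\star x\in C^+$, the equation has $|C^-|$ solutions $\xi$ for each $x$.

As $2$ is invertible, $C^-$ is the image of the space $EJ$ of skew-symmetric matrices. Suppose that $bJ\in U_f$. Then (\ref{eq matrices}) gives $\bar b-\mu^{-1}s=-b$ for some $s\in K$. So $\tr(b)$ lies in $K\cap\mu^{-1}K$, which is zero because $q$ is odd. Conversely, if $\tr(b)=0$, then $M_f(0,b)=bJ$. Hence $|U_f\cap EJ|=|K|$, and $|C^-|=|E|/|K|=N^{1/4}$.
\end{proof}

\begin{theorem}\label{th not commutative}
For every $q$, every $r\geq 1$ and every parameter tuple $\mathbf{z}$, the presemifield $\mathcal{S}(U_{\mathbf{z}})$ is not isotopic to a commutative presemifield.
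\end{theorem}
\begin{proof}
Write $U=U_{\mathbf{z}}$ and $f=f_{\mathbf{z}}$. Suppose that $(F,G,H)$ is an isotopism from $\mathcal{S}(U)$ to a commutative product $\circ$, and let $L=G^{-1}F$. Then $H(x\star L(y))=F(x)\circ F(y)$, so
\begin{equation}\label{eq symmetric}
x\star L(y)=y\star L(x),\qquad\textrm{for all }x,y\in E^2.
\end{equation}
Together with (\ref{eq iota}), this gives $\iota(x\star y)=L(x)\star L^{-1}(y)$. By Lemma \ref{lemma isotopy}, we have $L(x)=Ax^\rho$, with $A\in{\rm GL}_2(E)$ and $\rho\in{\rm Aut}(E)$. Now (\ref{eq symmetric}) says that
$$ \left(x(y^\rho)^\tp-y(x^\rho)^\tp\right)A^\tp\in U,\qquad\textrm{for all }x,y\in E^2. $$
Take $x=(1,0)^\tp$. For $y=(\alpha,0)^\tp$, this matrix is singular, hence zero, and so $\rho(\alpha)=\alpha$ for all $\alpha\in E$. For $y=(0,\alpha)^\tp$, it then equals $\alpha JA^\tp$. Thus there is an invertible matrix $M$ with $\alpha M\in U$ for all $\alpha\in E$.

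Assume that $q$ is odd. The quadratic form
$$ \alpha\mapsto T_0(\tau(\det(\alpha M)))=T_0(\tau(\alpha^2\det M)) $$
is non-degenerate on $E$ over $\mathbb{F}_q$, so it has rank $2^{r+1}\geq 4$. By (\ref{eq tau det}) and (\ref{eq bottom}), it is a binary form in two $\mathbb{F}_q$-linear functions of $\alpha$. So its rank is at most two, a contradiction.

Assume that $q$ is even. Every element of $E$ is a square, so we may rescale $M$ to have determinant one. Write $M=M_f(a,b)$. Since $\tau(1)=0$, equation (\ref{eq tau det}) and admissibility give
$$ M=\begin{pmatrix}a&b\\ \bar b&0\end{pmatrix},\qquad b\neq 0. $$
Take $\alpha\in E\setminus K$. Then $\alpha M=M_f(\alpha a,\alpha b)$, and its lower right entry is zero. This entry equals $\sum_ic_ie_i$, with the $c_i$ computed at $v=(\alpha a,\tr(\alpha b))$. By Lemma \ref{lemma decomposition}, all $c_i$ are zero, so $f(v)=0$. Comparing lower left entries gives $\alpha\bar b=\bar\alpha\bar b$, a contradiction.
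\end{proof}

By Proposition \ref{prop albert}, the planes counted in Theorem \ref{th count} are therefore different from those in \cite{kantor} and \cite{gologlu}.

\section{Conclusion and Open Problems}\label{sec conclusion}

We have constructed transpose-closed MRD codes from admissible maps on a three-dimensional space, and we have counted the planes that they define. For $N=p^n$, with $p$ any prime and $n$ a power of two, this gives $N^{(3/4)\log_2n-O(1)}$ self-polar planes of order $N$, and as many polarity graphs.

The following questions remain:

1) Is the number of commutative semifields of odd order $N$, up to isotopy, bounded by a polynomial in $N$ \cite[Problem 5.1]{ksz}? By Theorem \ref{th not commutative}, no choice of our parameters bears on this question.

2) The bound (\ref{eq main bound}) is useful only when $n$ is divisible by a large power of two. Are there superpolynomially many self-polar planes of odd non-square order?

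3) Can the constant $3/4$ be raised to $1$, the value obtained in \cite{ksz} when no polarity is required?

\appendix[A table of exponents]

Table \ref{table exponents} lists the exponent of $N$ in three lower bounds, for $N=p^n$ and $n=2^\nu$. The factor $2/n$ is omitted in the first two. The uncoupled case has $N^{r/2}$ codes, so its exponent is $(\nu-9)/2$. The last row holds for odd $p$ and counts planes that need not have a polarity.

\begin{table}[h]
\caption{Exponents of $N$ in lower bounds on the number of semifield planes.}
\label{table exponents}
\centering
\begin{tabular}{l||c|c|c|c|c}
\hline
$\nu$ & 10 & 14 & 18 & 22 & 26\\
\hline\hline
Self-polar, uncoupled case & 0.5 & 2.5 & 4.5 & 6.5 & 8.5\\
\hline
Self-polar, Theorem \ref{th count} & 3 & 6 & 9 & 12 & 15\\
\hline
No polarity required \cite{ksz} & 5 & 9 & 13 & 17 & 21\\
\hline
\end{tabular}
\end{table}

\end{document}
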